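\documentclass[aps,prl,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vac}{|\mathrm{vac}\rangle}
\begin{document}

\title{Entanglement Swapping without Post-Selection in Gaussian Fermion States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two identical half-filled Slater determinants are known to acquire a state-independent amount of entanglement when $m$ of their rungs are all found in the same single-occupancy state. That outcome has probability at most $4^{-m}$. We treat the full outcome ensemble, for any filling and any measured set. We give the canonical form, probability and entanglement spectrum of every branch of the number-conserving rung measurement. We then prove an exact sum rule for the Born-distributed spectrum, valid for all pure Gaussian states, including paired ones. For equal weights it implies $(2\ln2)V\le\overline S\le2\sum_jQ(\nu_j)\le2V$. Here $\overline S$ is the mean swapped entropy, $\nu_j$ are the normal-mode occupations of the measured region, $V=\sum_j\nu_j(1-\nu_j)$, and $Q$ is the binary subentropy. The constants are optimal, and a single run nearly reaches the lower bound except with probability exponentially small in $V$. For an interval of a Fermi sea, $\overline S/\ln m$ lies asymptotically between $2\ln2/\pi^2\approx0.140$ and $1/6$. For the complete four-state Bell measurement we prove $(2\ln2)V\le\overline S\le8V$ and extend maximal swapping to paired states.
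\end{abstract}
\maketitle

\section{Introduction}

A joint measurement on parts of two independent systems can leave the remaining parts entangled \cite{Zukowski}. For two maximally entangled pairs, all outcomes of this swapping are equally useful. For partially entangled pairs they already differ \cite{Bose}, and in a many-body system there are exponentially many of them. The entanglement that a protocol delivers is therefore a property of the whole outcome ensemble.

This ensemble has been approached from several directions. For two critical XXZ chains, Hoshino, Oshikawa and Ashida obtained a logarithmic law for uniform Bell outcomes from boundary conformal field theory, and observed a similar law for the Born average numerically \cite{Hoshino}. Huhtanen \emph{et al.} removed post-selection by using unitaries and resource states tailored to the Schmidt basis of a target state \cite{Huhtanen}. Work on deep thermalization has identified the limiting ensembles produced by measuring a single copy of a free-fermion state \cite{Lucas,Bejan,SunScrooge,Russotto}.

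For two copies of a half-filled Slater determinant, exact results concern the uniform outcome. Fang, Tang and Wen found the conditional state when half of the rungs are projected onto one single-occupancy state $u|10\rangle+v|01\rangle$ \cite{FTW}. Fang extended this to $m\le N/2$ rungs, obtaining a canonical form, the entropy $m\,h_2(|v|^2)$ and a success probability of at most $4^{-m}$ \cite{Fang}. That paper also expresses the spectrum of mixed-sign Bell strings through a Gram matrix and shows that it depends on the state. It leaves two questions open: whether general branches have a canonical structure, and how the branch-averaged entanglement scales with $m$.

Here we answer both. Theorem~\ref{T1} gives a canonical form for every branch, at any filling and any $m$, and contains the canonical form, entropy and probability of Ref.~\cite{Fang} as one case. Theorem~\ref{T2} is an exact sum rule over all branches. Theorem~\ref{T3} uses it to fix the mean entanglement, for equal weights, within a factor $1/\ln2$ for every pure Gaussian state, and shows that the bounds are optimal. Theorem~\ref{T4} gives the same scaling for the complete Bell basis.

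\section{Setup and protocol}

Take $N$ fermionic modes $c_i$, with Majorana operators $\gamma_{2i-1}=c_i+c_i^\dagger$ and $\gamma_{2i}=i(c_i^\dagger-c_i)$. A pure Gaussian state $|\Psi_0\rangle$ has covariance matrix $\Gamma_{ab}=\frac i2\langle[\gamma_a,\gamma_b]\rangle$ with $\Gamma^2=-I$. If its particle number is definite, it is a Slater determinant, described by the projector $C_{ij}=\langle c_j^\dagger c_i\rangle$. Otherwise we call it paired.

Let $L$ be any set of $m$ modes and $R$ the other $n=N-m$. The reduced state on $L$ is a product of normal modes with occupations $\nu_1,\dots,\nu_m$. The reduced state $\rho_R$ has the same occupations, up to $\nu\to1-\nu$ and up to modes that are empty or filled \cite{Botero}. Define
\begin{equation}
V=\sum_{j=1}^m\nu_j(1-\nu_j).
\end{equation}
For a Slater determinant the $\nu_j$ are the eigenvalues of the block $C_L$, and $V$ is the particle-number variance of $L$:
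\begin{equation}
V=\mathrm{Var}\,\hat N_L=\sum_{i\in L,\,j\in R}|C_{ij}|^2 .
\label{var}
\end{equation}

The input is $|\Psi_0\rangle_A\otimes|\Psi_0\rangle_B$, and rung $i$ consists of mode $i$ in both copies. For $|u|^2+|v|^2=1$ set
\begin{equation}
c_{i,+}^\dagger=uc_{i,A}^\dagger+vc_{i,B}^\dagger,\quad
c_{i,-}^\dagger=u^*c_{i,B}^\dagger-v^*c_{i,A}^\dagger .
\label{pm}
\end{equation}
The same notation applies to any orbital. For paired states we take $u,v$ real.

Each rung in $L$ is measured in the basis
\begin{equation}
|00\rangle,\quad|\phi\rangle=c_+^\dagger\vac,\quad|\phi^\perp\rangle=c_-^\dagger\vac,\quad|11\rangle .
\label{basis}
\end{equation}
This is the only orthonormal basis of number eigenstates that contains $|\phi\rangle=u|10\rangle+v|01\rangle$. An outcome is a pair $X,Y\subseteq L$, listing the rungs whose $+$ and $-$ modes are occupied. It contains $n_\phi=|X\setminus Y|$ results $\phi$ and $n_\perp=|Y\setminus X|$ results $\phi^\perp$. The branch of Ref.~\cite{Fang} is $(X,Y)=(L,\emptyset)$.

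Let $S$ be the entanglement entropy between the unmeasured parts $A_R$ and $B_R$. We write $\E$ for the Born average and $\overline S=\E S$. With $h_2(x)=-x\ln x-(1-x)\ln(1-x)$, put
\begin{equation}
\tau=4|uv|^2,\qquad g(s)=h_2\Big(\frac{1-\sqrt{1-s}}2\Big),
\end{equation}
and $h=g(\tau)=h_2(|v|^2)$. Equal weights correspond to $\tau=1$ and $h=\ln2$.

\section{Exact conditional form of every branch}

Let $\Pi_X$ be the diagonal $m\times m$ projector onto $X$, and let $A_X=C_L-I+\Pi_X$.

\begin{theorem}[Canonical form]\label{T1}
Let $|\Psi_0\rangle$ be any Slater determinant. The outcome $(X,Y)$ has probability $|\det A_X\det A_Y|$. If this is nonzero, the nonzero eigenvalues of
\begin{equation}
M=C_L(I-C_L)\big(A_X^{-1}-A_Y^{-1}\big)
\label{M}
\end{equation}
consist of $+1$ with multiplicity $r$, $-1$ with multiplicity $r'$, and $q$ pairs $\pm\sin\theta_l$ with $0<\theta_l<\pi/2$, where
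\begin{equation}
r-r'=n_\phi-n_\perp,\quad r+q\le n_\phi,\quad r'+q\le n_\perp .
\label{count}
\end{equation}
There are mutually orthonormal orbitals $\alpha_k,\beta_j,\beta'_j,\xi_l,\zeta_l$ on $R$ such that the unmeasured state is, up to a phase,
\begin{equation}
\prod_k\alpha_{k,A}^\dagger\alpha_{k,B}^\dagger
\prod_{j=1}^{r}\beta_{j,-}^\dagger
\prod_{j=1}^{r'}\beta_{j,+}'^{\dagger}
\prod_{l=1}^{q}x_{l,+}^\dagger y_{l,-}^\dagger\vac ,
\label{canon}
\end{equation}
with $x_l,y_l=\cos(\theta_l/2)\,\xi_l\pm\sin(\theta_l/2)\,\zeta_l$. Its entropy is
\begin{equation}
\boxed{S=(r+r')h+2\sum_{l=1}^qg(\tau\sin^2\theta_l).}
\label{Sbranch}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{AppA}. The $\alpha$ orbitals carry no entanglement, and each $\beta$ or $\beta'$ orbital carries $h$. The blocks with continuously variable angles $\theta_l$ can appear only when both $\phi$ and $\phi^\perp$ occur.

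\emph{Physical mechanism.--}
Two identical Gaussian states are invariant under the rotation (\ref{pm}), a symmetry used in Refs.~\cite{Bravyi,FTW}. The rung measurement is thus a pair of independent occupation measurements, one on a $+$ copy and one on a $-$ copy. They leave single-copy states $\psi_X$ and $\psi_Y$ on $R$. Returning to the labels $A,B$ sends these states through a beam splitter, which entangles its outputs to the extent that $\psi_X$ and $\psi_Y$ differ.

\emph{Range of the universal law.--}
Equations~(\ref{count}) and (\ref{Sbranch}) give, in every branch,
\begin{equation}
|n_\phi-n_\perp|\,h\le S\le(n_\phi+n_\perp)\,h .
\label{sandwich}
\end{equation}
Hence $S=n_\phi h$ whenever $n_\perp=0$, whatever the filling and however many rungs are empty or doubly occupied. For $(X,Y)=(L,\emptyset)$ we have $A_X=C_L$, $A_Y=C_L-I$ and $M=I$. This gives $S=mh$ with probability $\det C_L\det(I-C_L)$, as in Ref.~\cite{Fang}, without the half-filling assumption.

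\section{Born average and special cases}

Now let $|\Psi_0\rangle$ be any pure Gaussian state, and let $\Gamma_X$ be the covariance matrix of $\psi_X$. The eigenvalues of $-(\Gamma_X-\Gamma_Y)^2/4$ lie in $[0,1]$ and come in equal pairs. List one from each pair as $s_1,\dots,s_n$. Appendix~\ref{AppA} shows that
\begin{equation}
S=\sum_{j=1}^ng(\tau s_j).
\label{Ss}
\end{equation}
For Slater determinants the nonzero $s_j$ are the squares of the nonzero eigenvalues of $M$. The distribution of the $s_j$ depends on the full matrix $\Gamma_L$, but one family of averages depends only on its spectrum.

\begin{theorem}[Sum rule]\label{T2}
For every $z>0$,
\begin{equation}
\E\prod_{j=1}^n\sqrt{1+(z^2-1)s_j}=\prod_{j=1}^m\big[1+2\nu_j(1-\nu_j)(z-1)\big].
\label{sumrule}
\end{equation}
In particular, $\E\sum_js_j=2V$.
\end{theorem}

To state the consequence for the entropy, let $z_a=(1+\tau\sinh^2a)^{1/2}$ and
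\begin{equation}
F_\tau(\nu)=\int_0^\infty\frac{\ln[1+2\nu(1-\nu)(z_a-1)]}{\sinh^2a}\,da .
\end{equation}
At equal weights $F_1=2Q$, where
\begin{equation}
Q(\nu)=\frac{\nu^2\ln\nu-(1-\nu)^2\ln(1-\nu)}{1-2\nu}
\end{equation}
is the subentropy \cite{JRW} of the distribution $(\nu,1-\nu)$, and $Q(1/2)=\ln2-1/2$.

\begin{theorem}[Mean swapped entanglement]\label{T3}
For every pure Gaussian state and every measured set:

(a) The Born average obeys
\begin{equation}
\boxed{2h\,V\le\overline S\le\sum_{j=1}^mF_\tau(\nu_j)\le2V .}
\label{main}
\end{equation}

(b) For $0<\epsilon<1$, a single run has $S\ge(1-\epsilon)2hV$ with probability at least $1-e^{-\epsilon^2V}$.

(c) For every spectrum $\{\nu_j\}$, some Slater determinant has $\overline S=2hV$. For $\tau>0$ and every finite list of numbers in $(0,1)$, there are pure Gaussian states whose entangled modes have this list as occupations, repeated $w$ times, and for which $\overline S/\sum_jF_\tau(\nu_j)\to1$ as $w\to\infty$.
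\end{theorem}

Theorems~\ref{T2} and \ref{T3} are proved in Appendices~\ref{AppB} and \ref{AppC}. At equal weights,
\begin{equation}
(2\ln2)\,V\le\overline S\le2V .
\end{equation}
Since $Q(\nu)/\nu\to1$ as $\nu\to0$, part (c) shows that neither constant can be improved for pure Gaussian states.

The general bound for local operations and classical communication is $\overline S\le S_L$, where $S_L=\sum_jh_2(\nu_j)$ is the initial entanglement between $L$ and $R$. Equation~(\ref{main}) is stronger, because $S_L\ge(4\ln2)V$. When all $\nu_j$ are small it is stronger by an unbounded factor.

\emph{Area and volume laws.--}
For Slater determinants the distribution of $S$ depends only on $C_L$, and every $0\le C_L\le I$ is realized on $2m$ modes. The results therefore apply also to a finite region of an infinite lattice. Take $\tau>0$. If correlations decay exponentially, Eqs.~(\ref{var}) and (\ref{main}) give an area law for $\overline S$. For a cube of side $\ell$ in a $d$-dimensional Fermi sea with a smooth Fermi surface, $V=\Theta(\ell^{d-1}\ln\ell)$ \cite{GK}, so $\overline S=\Theta(\ell^{d-1}\ln\ell)$. If $L$ lies in one sublattice of the half-filled nearest-neighbor chain, then $C_L=I/2$. A diagonal $C_L$ attains the lower bound, so $\overline S=mh/2$ exactly.

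\emph{Interval in a Fermi sea.--}
Let $C_{ij}=\sin[k_F(i-j)]/[\pi(i-j)]$ with $0<k_F<\pi$, and let $L$ be an interval. For polynomials $f$, the Toeplitz trace formula \cite{Basor} gives
\begin{equation}
\lim_{m\to\infty}\frac1{\ln m}\sum_j\nu_j(1-\nu_j)f(\nu_j)=\frac1{\pi^2}\int_0^1f(\nu)\,d\nu .
\label{toeplitz}
\end{equation}
Uniform approximation extends this to continuous $f$. Take $f=1$, and then $f=2Q(\nu)/[\nu(1-\nu)]$, which is continuous with integral $\pi^2/6$ (Appendix~\ref{AppB}). At equal weights we obtain
\begin{equation}
\boxed{\frac{2\ln2}{\pi^2}-o(1)\le\frac{\overline S}{\ln m}\le\frac16+o(1).}
\label{fermi}
\end{equation}
Since $S_L\sim\frac13\ln m$, between $42\%$ and $50\%$ of the initial entanglement is swapped on average. The linear entropy of the uniform branch is atypical here.

\emph{Complete Bell measurement.--}
One may instead measure each rung in the basis
\begin{equation}
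\frac{|10\rangle\pm i|01\rangle}{\sqrt2},\qquad\frac{|00\rangle\pm i|11\rangle}{\sqrt2}.
\label{bell}
\end{equation}
For Slater determinants the factors $i$ may be dropped, because the local unitary $i^{\hat N_B}$ removes them and changes the input only by a phase.

\begin{theorem}[Complete Bell basis]\label{T4}
For every pure Gaussian state measured in the basis (\ref{bell}),
\begin{equation}
(2\ln2)\,V\le\overline S\le\min\{8V,\,S_L\}.
\end{equation}
For either sign, the outcome with all $m$ rungs in $(|10\rangle\pm i|01\rangle)/\sqrt2$ has probability $\prod_j\nu_j(1-\nu_j)$. When this is nonzero, that branch has $S=m\ln2$.
\end{theorem}

The proof is in Appendix~\ref{AppD}. The orders of growth found above thus hold for complete Bell measurements as well. In particular, this proves a free-fermion counterpart of the averaged logarithmic growth seen numerically in spin chains \cite{Hoshino}. The last statement extends the state-independent maximal swapping of Refs.~\cite{FTW,Fang} to paired states.

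\section{Conclusion and Discussion}

We have described every branch of the rung measurement on two identical Slater determinants, and bounded the Born average for all pure Gaussian states. Up to constants, the mean swapped entanglement equals $V$, which for a Slater determinant is the charge variance of the measured region in one copy. No run needs to be discarded to obtain it, although the outcome record is needed to use it.

Several finer questions remain. Equation~(\ref{fermi}) confines the Fermi-sea coefficient to a narrow window but does not determine it. Our states that saturate the upper bound in Eq.~(\ref{main}) use pairing, so a smaller bound may hold for Slater determinants. We do not claim that the constant $8$ in Theorem~\ref{T4} is optimal. Interacting states lack the rotation symmetry between copies and need a different method.

\appendix

\section{Derivation of the canonical form}\label{AppA}

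\subsection{Reduction to one copy}

For any orbital $\alpha$, Eq.~(\ref{pm}) gives $\alpha_+^\dagger\alpha_-^\dagger=\alpha_A^\dagger\alpha_B^\dagger$. A doubled Slater determinant therefore equals $|\Psi_0\rangle_+\otimes|\Psi_0\rangle_-$. The same holds for a paired state with real $u,v$, since $\Gamma\oplus\Gamma$ is invariant under real rotations of the copy index.

Measuring the occupations of $L$ in one copy gives $X$ with some probability $p_X$ and leaves a pure Gaussian state $\psi_X$ on $R$ \cite{Bravyi}. Hence $(X,Y)$ has probability $p_Xp_Y$ and leaves $|\psi_X\rangle_+\otimes|\psi_Y\rangle_-$. Moreover,
\begin{equation}
\sum_Xp_X|\psi_X\rangle\langle\psi_X|=\rho_R .
\label{mean}
\end{equation}

For a Slater determinant, site $i$ has occupation $x\in\{0,1\}$ with probability $|C_{ii}-1+x|$. By Wick's theorem, the conditional correlations of the other sites are
\[
C_{jk}-\frac{C_{ji}C_{ik}}{C_{ii}-1+x}.
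\]
This is a Schur complement. Iterating over $L$ gives $p_X=|\det A_X|$ and the correlation projector of $\psi_X$,
\begin{equation}
P_X=C_R-C_{RL}A_X^{-1}C_{LR}.
\label{PX}
\end{equation}

\subsection{Two projectors}

Put $\Delta=P_Y-P_X$. Then
\begin{align}
\Delta&=C_{RL}(A_X^{-1}-A_Y^{-1})C_{LR}\notag\\
&=C_{RL}A_X^{-1}(\Pi_Y-\Pi_X)A_Y^{-1}C_{LR}.
\end{align}
Since $C_{LR}C_{RL}=C_L(I-C_L)$, the first line shows that $\Delta$ and $M$ have the same nonzero eigenvalues, with multiplicity. The second line gives $\operatorname{rank}\Delta\le n_\phi+n_\perp$. Number conservation gives $\Tr\Delta=|X|-|Y|=n_\phi-n_\perp$.

Two orthogonal projectors split a finite-dimensional space into mutually orthogonal invariant lines and planes \cite{Halmos}. On each plane both have rank one, with ranges spanned by unit vectors $x_l$ (for $P_X$) and $y_l$ (for $P_Y$) at an angle $\theta_l\in(0,\pi/2)$. There $\Delta$ has eigenvalues $\pm\sin\theta_l$. Among the lines, call $\alpha_k$ those in both ranges, $\beta_j$ those in the range of $P_Y$ only, and $\beta_j'$ those in the range of $P_X$ only. On these, $\Delta=0,+1,-1$, respectively.

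Writing $|\psi_X\rangle_+\otimes|\psi_Y\rangle_-$ in these orbitals gives Eq.~(\ref{canon}). The trace and rank conditions read $r-r'=n_\phi-n_\perp$ and $r+r'+2q\le n_\phi+n_\perp$, which is Eq.~(\ref{count}).

\subsection{Entanglement spectrum}

The correlation matrix of $A_R$ is $C'=|u|^2P_X+|v|^2P_Y$, and $S=\Tr h_2(C')$ \cite{Peschel}. Since $P_X$ and $P_Y$ are projectors,
\[
4C'(I-C')=\tau\Delta^2 .
\]
As $h_2(\lambda)=g(4\lambda(1-\lambda))$, we get $S=\Tr g(\tau\Delta^2)$. This proves Eq.~(\ref{Sbranch}). It also gives Eq.~(\ref{Ss}), because $i(\Gamma_X-\Gamma_Y)/2$ is unitarily equivalent to $\Delta\oplus(-\Delta^*)$.

For a paired state, $A_R$ has covariance $\Gamma'=u^2\Gamma_X+v^2\Gamma_Y$, and
\[
I+\Gamma'^2=-\tau(\Gamma_X-\Gamma_Y)^2/4 .
\]
The left side has the eigenvalue $4\lambda(1-\lambda)$ twice for each normal-mode occupation $\lambda$ of $A_R$. This proves Eq.~(\ref{Ss}) in general.

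\section{Proof of the sum rule and the bounds}\label{AppB}

\subsection{Sum rule}

Write $\chi(z)$ for the product under the expectation in Eq.~(\ref{sumrule}), and $Z(z)$ for the right side. Consider
\begin{equation}
K=\frac i2\sum_{a}\gamma_{a,+}\gamma_{a,-},
\end{equation}
where $a$ runs over the $2n$ Majorana operators of $R$. This is the generator of copy rotations introduced by Bravyi \cite{Bravyi}. Its exponential in two identical pure states has been used to quantify non-Gaussianity \cite{SunTwist}. We evaluate it in two different Gaussian states.

The operator $K$ keeps its form when the same orthogonal transformation is applied to the Majorana operators of both copies. So for any Bogoliubov basis $b_1,\dots,b_n$ of $R$,
\[
K=\sum_jK_j,\qquad K_j=i\big(b_{j,+}^\dagger b_{j,-}-b_{j,-}^\dagger b_{j,+}\big).
\]
The $K_j$ commute. Each vanishes on the empty and doubly occupied states of pair $j$, and acts as an off-diagonal Pauli matrix on the singly occupied states. The diagonal elements of $e^{tK_j}$ are therefore $z=\cosh t$ for single occupancy and $1$ otherwise.

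By the Bloch--Messiah theorem \cite{BM}, we can choose the $b_j$ so that $\psi_Y$ is their vacuum and $\psi_X$ is a product of empty modes, filled modes, and pairs in states $\cos\theta|00\rangle+\sin\theta|11\rangle$. An empty mode has $s=0$ and a filled mode has $s=1$. On a pair, $\{\Gamma_X,\Gamma_Y\}=-2\cos2\theta$, so $s=\sin^2\theta$ occurs twice.

The $-$ copy is in the vacuum, and $K_j$ conserves the occupation of pair $j$. Only diagonal elements then contribute, and
\begin{equation}
\langle\psi_X\psi_Y|e^{tK}|\psi_X\psi_Y\rangle
=\langle\psi_X|z^{\sum_jb_j^\dagger b_j}|\psi_X\rangle=\chi(z).
\label{chiK}
\end{equation}
The last step holds because a filled mode contributes $z$ and a pair contributes $1+(z^2-1)\sin^2\theta$.

The left side of Eq.~(\ref{chiK}) is linear in each of the two density matrices. Independence of $X,Y$ and Eq.~(\ref{mean}) give
\[
\E\chi(z)=\Tr\big[(\rho_R\otimes\rho_R)e^{tK}\big].
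\]
Now take the $b_j$ to be the normal modes of $\rho_R$. The state $\rho_R\otimes\rho_R$ is diagonal, and its pairs are independently singly occupied with probabilities $2\nu_j(1-\nu_j)$. The trace is thus $Z(z)$.

This proves Eq.~(\ref{sumrule}) for $z\ge1$. Both sides are real analytic for $z>0$, so it holds there too. Differentiating at $z=1$ gives $\E G=2V$, where $G=\sum_js_j$.

\subsection{Bounds on the mean}

We use a form of the relation between entropy and counting statistics \cite{KL},
\begin{equation}
g(s)=\int_0^\infty\frac{\ln(1+s\sinh^2a)}{2\sinh^2a}\,da .
\label{gint}
\end{equation}
To check it, note that both sides vanish at $s=0$. With $y=\tanh a$, the derivative of the right side is
\[
\frac12\int_0^1\frac{dy}{1-(1-s)y^2}=\frac{\operatorname{artanh}\sqrt{1-s}}{2\sqrt{1-s}}=g'(s).
\]
Equation~(\ref{gint}) also extends $g$ to an increasing concave function on $[0,\infty)$.

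Concavity gives $g(\tau s)\ge s\,g(\tau)$ for $s\in[0,1]$. Hence
\begin{equation}
S\ge hG
\label{ShG}
\end{equation}
in every branch, and $\overline S\ge2hV$. For a Slater determinant with diagonal $C_L$, we have $\E(n_\phi+n_\perp)=2\sum_iC_{ii}(1-C_{ii})=2V$. Equation~(\ref{sandwich}) then forces $\overline S=2hV$, which is the first part of Theorem~\ref{T3}(c).

For the upper bound, Eqs.~(\ref{Ss}) and (\ref{gint}) give $S=\int_0^\infty\ln\chi(z_a)\,da/\sinh^2a$. Therefore
\begin{equation}
\sum_jF_\tau(\nu_j)-\overline S=\int_0^\infty\frac{\ln Z(z_a)-\E\ln\chi(z_a)}{\sinh^2a}\,da .
\label{gap}
\end{equation}
The integrand is nonnegative by Jensen's inequality and Theorem~\ref{T2}.

Since $z_a\le\cosh a$, we have $F_\tau\le F_1$. To evaluate $F_1$, put $\bar\nu=1-\nu$. Integrate by parts using $(\coth a-1)'=-1/\sinh^2a$, and then set $y=e^{-a}$:
\begin{align}
F_1(\nu)&=2\nu\bar\nu\int_0^\infty\frac{e^{-a}\,da}{1+2\nu\bar\nu(\cosh a-1)}\notag\\
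&=2\nu\bar\nu\int_0^1\frac{y\,dy}{(\nu+\bar\nu y)(\bar\nu+\nu y)} .
\label{F1}
\end{align}
The first line shows that $F_1/(\nu\bar\nu)$ extends continuously to $[0,1]$ and is at most $2$. Partial fractions in the second line give $F_1=2Q$. This proves Theorem~\ref{T3}(a). Integrating the second line over $\nu$ first gives the constant used in Eq.~(\ref{fermi}):
\[
\int_0^1\frac{F_1(\nu)}{\nu\bar\nu}\,d\nu=4\int_0^1\frac{y\ln(1/y)}{1-y^2}\,dy=\frac{\pi^2}6 .
\]

\subsection{Single runs}

Concavity of the logarithm gives $1+(z^2-1)s\ge z^{2s}$ for $s\in[0,1]$. Thus $z^G\le\chi(z)$, and
\[
\E z^G\le Z(z)\le e^{2V(z-1)} .
\]
Markov's inequality with $z=1-\epsilon$ yields
\[
\Pr[G\le(1-\epsilon)2V]\le e^{-2V[\epsilon+(1-\epsilon)\ln(1-\epsilon)]}\le e^{-\epsilon^2V}.
\]
With Eq.~(\ref{ShG}), this proves Theorem~\ref{T3}(b).

\section{Optimality of the upper bound}\label{AppC}

Let $\rho$ be the Gaussian state on $R$ whose $n$ occupations are the given list repeated $w$ times. Let $J$ be the vacuum covariance. Let $\mu$ be the distribution of the pure Gaussian state $\varphi$ with covariance $WJW^{T}$, for Haar-random $W\in O(2n)$. Its mean density matrix is $2^{-n}I$.

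The Gaussian Scrooge ensemble \cite{SunScrooge,Russotto} consists of the normalized vectors $\rho^{1/2}\varphi$, with weights $2^n\langle\varphi|\rho|\varphi\rangle\,d\mu(\varphi)$. We show that the ensemble $\{p_X,\psi_X\}$ can approximate it, and that it saturates Eq.~(\ref{gap}) to leading order.

\subsection{Realizing the ensemble}

Fix $n$. We first approximate $\mu$. Random Gaussian circuits are known to do this \cite{Bejan}; the following construction also keeps the state on $R$ exactly maximally mixed.

Say that $R$ is linked through $W$ to an $n$-mode register $\gamma'$ if $i(W^T\gamma)_a\gamma'_a=1$ for all $a$. Adjoin two registers $\eta,\eta'$ in the state with $i\eta_a(O\eta')_a=1$, where $O\in O(2n)$ is fixed, and measure all $i\gamma_a'\eta_a$. For each $a$, this swaps two Majorana pairs and produces an independent uniform sign. Thus $R$ becomes linked to $\eta'$ through $WDO$, where $D$ is a uniformly random diagonal sign matrix.

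Start from $W=I$, repeat this step, and finally measure the occupations of the last register. This leaves $R$ with covariance $W_fJW_f^T$, where $W_f=D_1O_1D_2O_2\cdots D_kO_kD_{k+1}$. The measured bilinears involve disjoint pairs that exhaust the auxiliary Majorana operators. They therefore define the occupations of a set of modes, which we take as $L$. Call the Gaussian state before measurement $\Omega$.

Let the $O_k$ cycle through $E_1,E_1^{-1},\dots,E_{2n-1},E_{2n-1}^{-1}$, where $E_a$ rotates the plane $(a,a+1)$ by one radian. The random product over one cycle can equal the identity or any sign matrix. It can also equal $DE_aDE_a^{-1}=E_a^{-2}$, where $D$ flips coordinate $a$. These matrices generate a dense subgroup of $O(2n)$.

A random walk on a compact group converges weakly to Haar measure if the support of its step contains the identity and generates a dense subgroup \cite{KI}. So the ensemble of $\Omega$ tends to $\mu$ as the number of cycles grows.

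Now set $\Psi_0=2^{n/2}\rho^{1/2}\Omega$. This is a normalized pure Gaussian state with $\rho_R=\rho$. Since $\rho^{1/2}$ commutes with the measurement, its ensemble tends to the Scrooge ensemble. The entropy is a continuous function of $(\psi_X,\psi_Y)$, so $\overline S$ converges to its Scrooge value.

\subsection{Saturation}

Let $\E$ now refer to two independent Scrooge samples. Fix $t\ge0$ and $z=\cosh t$. Constants below may depend on $t$ and on the list, but not on $w$.

The operator $\rho\otimes\rho$ commutes with $K$, and
\[
\sigma_t=(\rho\otimes\rho)e^{tK}/Z(z)
\]
is a Gaussian state with single-particle energies $\ln(\bar\nu_j/\nu_j)\pm t$. Its covariance $\Sigma_t$ therefore has operator norm at most some $\kappa<1$, uniformly in $w$. For $\Phi=\varphi\otimes\varphi'$, the Gaussian overlap formula \cite{Bravyi} gives
\[
y_t(\Phi):=\ln\big(4^n\langle\Phi|\sigma_t|\Phi\rangle\big)=\tfrac12\ln\det(I-\Sigma_t\Gamma_\Phi).
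\]
Write $\int$ for integration over $\mu\otimes\mu$. Then $\int e^{y_t}=1$, and the two Scrooge samples have density $e^{y_0}$. Equation~(\ref{chiK}) gives $\chi(z)=Z(z)e^{y_t-y_0}$. Hence
\begin{equation}
\ln Z(z)-\E\ln\chi(z)\le\E|y_0|+\E|y_t| .
\label{KLgap}
\end{equation}

On real $4n\times4n$ matrices of operator norm at most one, the function $\frac12\ln\det(I-\Sigma_t\Gamma)$ has gradient of Frobenius norm at most $\sqrt n\,\kappa/(1-\kappa)$. So $y_t$ is an $O(\sqrt n)$-Lipschitz function of $(W,W')\in O(2n)\times O(2n)$.

We use concentration of measure \cite{Meckes}. On each connected component of $O(d)\times O(d)$ with $d\ge3$, a $\Lambda$-Lipschitz function differs from its mean by more than $x$ with probability at most $2e^{-c\,dx^2/\Lambda^2}$, where $c>0$ is universal. Thus $y_t$ has Gaussian tails of width $O(1)$ on each of the four components.

Multiplying by fixed reflections maps the components onto each other, preserves Haar measure, and moves points by $O(1)$. The four means therefore differ by $O(\sqrt n)$. Since $\int e^{y_t}=1$, each mean is $O(\sqrt n)$, and $\int e^{2|y_t|}\le e^{O(\sqrt n)}$. Jensen's and the Cauchy--Schwarz inequalities now give
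\[
\E|y_t|\le\ln\int e^{y_0+|y_t|}=O(\sqrt n).
\]
The same bound holds at $t=0$.

By Eq.~(\ref{KLgap}), the integrand of Eq.~(\ref{gap}) divided by $w$ tends to zero for each $a$. Since $\chi(z_a)\ge1$, it is dominated by $\ln Z(z_a)/(w\sinh^2a)$, which is integrable and independent of $w$. By dominated convergence the gap is $o(w)$, while $\sum_jF_\tau(\nu_j)$ is a positive multiple of $w$. Taking enough cycles for each $w$ completes the proof of Theorem~\ref{T3}(c).

\section{Complete Bell measurements}\label{AppD}

\subsection{One Slater determinant for both copies}

Define $2N$ fermionic modes $f_a=(\gamma_{a,A}+i\gamma_{a,B})/2$, for which $2f_a^\dagger f_a-1=i\gamma_{a,A}\gamma_{a,B}$. The states (\ref{bell}) are the joint occupation eigenstates of the two $f$ modes of a rung. In the input state,
\[
\langle f_af_b\rangle=0,\qquad\langle f_b^\dagger f_a\rangle=\widetilde C_{ab},\qquad\widetilde C=\tfrac12(I+i\Gamma).
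\]
The input is thus one Slater determinant in the $f$ modes, of which a set $\widetilde L$ of $2m$ is measured. The same determinantal structure appears in the sampling of Majorana strings \cite{Collura}. The block $\widetilde C_L$ has eigenvalues $\nu_j$ and $1-\nu_j$, so its variance is $2V$.

For an outcome $X\subseteq\widetilde L$, define $A_X$, $p_X$ and $P_X$ from $\widetilde C$ as in Appendix~\ref{AppA}, and let $X^c=\widetilde L\setminus X$. Entrywise conjugation gives $\widetilde C^*=I-\widetilde C$ and $A_X^*=-A_{X^c}$. Hence $p_{X^c}=p_X$ and, by Eq.~(\ref{PX}), $P_X^*=I-P_{X^c}$. Put
\begin{equation}
T=2\operatorname{Re}P_X-I=P_X-P_{X^c}.
\label{Tdef}
\end{equation}
Since $\gamma_{a,A}=f_a+f_a^\dagger$, the covariance of $A_R$ is $\Gamma'=2\operatorname{Im}P_X$. The real part of $(2P_X-I)^2=I$ reads $I+\Gamma'^2=T^2$. Therefore
\begin{equation}
S=\tfrac12\Tr g(T^2).
\end{equation}

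For $X=\widetilde L$ or $X=\emptyset$, the probability is $\prod_j\nu_j(1-\nu_j)$. Theorem~\ref{T1} applied to $\widetilde C$ and the pair $(\widetilde L,\emptyset)$ gives $M=I$. So $T^2$ is a projector of rank $2m$, and $S=m\ln2$.

\subsection{Lower bound}

Reveal the $2m$ occupations one at a time. The $R$ block of the conditional correlation matrix is a martingale that starts at $\widetilde C_R$ and ends at $P_X$. By the one-site update in Appendix~\ref{AppA}, each increment is a real multiple of a rank-one matrix $\omega\omega^\dagger$. In the Frobenius norm,
\[
\|\operatorname{Re}\omega\omega^\dagger\|^2=\tfrac12\big(|\omega|^4+|\omega^T\omega|^2\big)\ge\tfrac12\|\omega\omega^\dagger\|^2 .
\]
Martingale increments are orthogonal in mean square, and so are their real parts. Since $\operatorname{Re}\widetilde C_R=I/2$, summing over the increments gives
\[
\tfrac14\,\E\Tr T^2\ge\tfrac12\,\E\|P_X-\widetilde C_R\|^2
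=\tfrac12\Tr(\widetilde C_R-\widetilde C_R^2)=V .
\]
Here we used $P_X^2=P_X$ and $\E P_X=\widetilde C_R$. With $g(s)\ge s\ln2$ on $[0,1]$, we obtain $\overline S\ge(2\ln2)V$.

\subsection{Upper bound}

Let $Y$ be an independent outcome. By Eq.~(\ref{Tdef}), $T=T_1+T_2$ with $T_1=P_X-P_Y$ and $T_2=P_Y-P_{X^c}$. Thus $T^2\le2T_1^2+2T_2^2$.

For positive semidefinite $E,E'$ we have
\[
\det(I+E)\le\det(I+E+E')\le\det(I+E)\det(I+E').
\]
By Eq.~(\ref{gint}), $\Tr g$ is therefore monotone and subadditive on such matrices. It follows that
\[
S\le\Tr g(T_1^2)+\Tr g(T_2^2).
\]
Because $p_{X^c}=p_X$, both $(X,Y)$ and $(X^c,Y)$ are pairs of independent outcomes for the Slater determinant $\widetilde C$, whose variance is $2V$. Theorem~\ref{T3}(a) at $\tau=1$ bounds the mean of each term by $4V$. Hence $\overline S\le8V$.

Finally, the conditional states of $A_R$ average to $\rho_R$, so concavity of the entropy gives $\overline S\le S_L$. This completes the proof of Theorem~\ref{T4}.

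\end{document}
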